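\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Xb}{\overline{X}}

\title{Mountain Graphs: $e$-Positivity and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie, Pappe and Salois proved that mixed mountain graphs have symmetric chromatic quasisymmetric functions. They asked whether symmetry always implies $e$-positivity, and whether further symmetric families exist. We prove that every mixed mountain graph is $e$-positive, by an explicit expansion whose coefficients are polynomials in $q$ with nonnegative coefficients.

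We then prove a converse. Among connected graphs obtained from a natural unit interval graph by adding non-overlapping edges, or by deleting one edge, only natural unit interval graphs and mixed mountain graphs have symmetric chromatic quasisymmetric functions. Finally, we show that for directed graphs symmetry does not even imply Schur positivity. Both questions remain open for arbitrary labeled graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on the vertices $1,\ldots,n$. We write its edges as $ab$ with $a<b$, and direct them from $a$ to $b$. Refining Stanley's chromatic symmetric function \cite{Stanley95}, Shareshian and Wachs \cite{SW16} introduced the \textbf{chromatic quasisymmetric function (CQF)}
\[
X_G(x;q)=\sum_{\kappa\text{ proper}} q^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},
\]
where $\asc(\kappa)$ counts the edges $ab$ with $\kappa(a)<\kappa(b)$. We call a symmetric function \textbf{$e$-positive} if its coefficients in the elementary basis lie in $\mathbb{Z}_{\ge0}[q]$.

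The graph $G$ is a \textbf{natural unit interval graph} if $\{a,a+1,\ldots,b\}$ is a clique for every edge $ab$. Shareshian and Wachs proved that the CQF of such a graph is symmetric, and conjectured that it is $e$-positive. Hikita \cite{Hik24} settled the case $q=1$, and a recent preprint of OpenAI \cite{OpenAI} proves the $e$-positivity in full.

Few other graphs are known to have a symmetric CQF. Ellzey and Wachs \cite{EW20} proved symmetry and $e$-positivity for the naturally labeled cycle. Gillespie, Pappe and Salois \cite{GPS} extended the symmetry to the following family.

\begin{definition}
Fix $d\ge1$. A \textbf{mountain} is either a clique on $d+1$ consecutive vertices, or a clique on $d+2$ consecutive vertices with the edge between its two ends removed. In the second case it is \textbf{bottomless}. Its vertices other than the two ends are its \textbf{upper vertices}; there are $d-1$ or $d$ of them. A \textbf{mountain chain} is a sequence of mountains, all with the same $d$, in which each mountain starts at the last vertex of the previous one. A \textbf{mixed mountain graph} is a chain of at least two mountains on $1,\ldots,n$ together with the \textbf{bottom edge} $1n$.
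\end{definition}

The parameter $k$ of \cite{GPS} is our $d+1$. A computer search reported there found no other connected graph on at most eight vertices with a symmetric CQF, and the mountain graphs that could be computed were $e$-positive. This led to two questions.

\begin{question}[\cite{GPS}]\label{q:main}
Is every symmetric CQF $e$-positive? Are there connected graphs with a symmetric CQF besides natural unit interval graphs and mixed mountain graphs?
\end{question}

Our first result strengthens the symmetry theorem of \cite{GPS} to $e$-positivity. Let $[j]_q=1+q+\cdots+q^{j-1}$. For $m\in\{d-1,d\}$ and positive integers $i,j$, put $k=i+m+1-j$ and
\[
t_m(i,j)=\begin{cases}[m]_q!\;q^{\min(k,d)}\,\bigl[\,|k-d|\,\bigr]_q\;e_k&\text{if $k\ge0$ and exactly one of $k$, $j-1$ is at most $m$,}\\ 0&\text{otherwise.}\end{cases}
\]
For a chain whose mountains have $m_1,\ldots,m_p$ upper vertices, set
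\begin{equation}\label{eq:cj}
c_j=\sum_{j_1,\ldots,j_{p-1}\ge1}t_{m_1}(1,j_1)\,t_{m_2}(j_1,j_2)\cdots t_{m_p}(j_{p-1},j).
\end{equation}

\begin{thm}\label{thm:epos}
The CQF of every mixed mountain graph $G$ is $e$-positive. More precisely, each $c_j/[d]_q$ is $e$-positive, and
\[
X_G(x;q)=\sum_{j\ge2}\frac{c_j}{[d]_q}\,e_j\sum_{r=0}^{j-2}\Bigl((r+1)\,q^r+(j-1-r)\,q^{d+r+1}\Bigr).
\]
\end{thm}

\begin{example}
Let $G$ consist of the triangles $123$ and $345$ and the bottom edge $15$. Then $d=2$, $c_5=[2]_q^2$, $c_4=q[2]_qe_1$, $c_3=0$ and $c_2=q^2[2]_qe_3$. Hence
\begin{align*}
X_G(x;q)={}&(1+3q+5q^2+11q^3+11q^4+5q^5+3q^6+q^7)\,e_5\\
&+(q+2q^2+3q^3+3q^4+2q^5+q^6)\,e_{41}+(q^2+q^5)\,e_{32}.
\end{align*}
\end{example}

At $q=1$, positivity follows from work of Tom and Vailaya \cite{TV}, which Vailaya \cite{Vailaya} extended to all proper circular arc graphs. For the chain without its bottom edge, a positive expansion in $q$ is due to Tom \cite{Tom}. Together with \cite{OpenAI}, Theorem \ref{thm:epos} shows that both known families with symmetric CQF are $e$-positive.

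For the second question, the closest earlier results classify the labelings with symmetric CQF for paths and stars \cite{Paths}, and for trees and cycles \cite{GPS}. Our second result is a converse to the mountain theorem on a larger class, which contains both known families.

\begin{thm}\label{thm:converse}
Let $G$ be a connected graph obtained from a natural unit interval graph by adding edges $a_1b_1,\ldots,a_rb_r$ with $a_1<b_1\le a_2<b_2\le\cdots\le a_r<b_r$. Then $X_G(x;q)$ is symmetric if and only if $G$ is a natural unit interval graph or a mixed mountain graph.
\end{thm}

\begin{cor}\label{cor:oneedge}
The same conclusion holds for every connected graph that differs from a natural unit interval graph by the addition or deletion of one edge.
\end{cor}

The next corollary contains the results on trees and cycles, and covers every labeling of every cactus or block graph.

\begin{cor}\label{cor:blocks}
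Let $G$ be a connected labeled graph whose blocks are complete graphs or cycles. Then $X_G(x;q)$ is symmetric if and only if $G$ is a natural unit interval graph or the cycle $1,2,\ldots,n$.
\end{cor}

Ellzey \cite{Ellzey} extended the CQF to arbitrary directed graphs. In that setting we find a new symmetric family, and the first question has a negative answer.

\begin{thm}\label{thm:digraph}
Let $D$ be a directed graph in which every vertex has equal indegree and outdegree. Suppose that for some vertex $v$, the directed graph $D-v$ is isomorphic to a natural unit interval graph. Then $X_D(x;q)$ is symmetric. For three directed $4$-cycles sharing one vertex, $X_D(x;q)$ is symmetric but not Schur positive, and hence not $e$-positive.
\end{thm}

We do not settle Question \ref{q:main} for all labeled graphs. Remark \ref{rem:open} describes the case that remains.

\subsection{Outline}

Section \ref{sec:background} collects notation and the known results that we use. Theorem \ref{thm:epos} is proved in Section \ref{sec:epos}, Theorem \ref{thm:converse} and its corollaries in Section \ref{sec:converse}, and Theorem \ref{thm:digraph} in Section \ref{sec:digraph}.

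\section{Notation and Background}\label{sec:background}

Intervals such as $[a,b]$ and $(a,b)$ are intervals of integers. We write $u\sim v$ for adjacency, $G[S]$ for an induced subgraph, and $\langle P,Q\rangle$ for the number of edges directed from $P$ to $Q$. The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one. It suffices to prove our identities for every finite number $N$ of colors.

\subsection{Descents and rotations}

A \textbf{descent} of a proper coloring $\kappa$ is an edge directed from $u$ to $v$ with $\kappa(u)>\kappa(v)$. The \textbf{weight} of $\kappa$ is $q^{\des(\kappa)}\prod_v x_{\kappa(v)}$, and $\Xb_G$ is the sum of the weights of all proper colorings. Reversing the order of the colors exchanges $X_G$ and $\Xb_G$. So one is symmetric if and only if the other is, and in that case they are equal. We work with $\Xb_G$ throughout.

For $0\le h\le N$, the \textbf{rotated order} at $h$ is
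\[
h+1\prec\cdots\prec N\prec 1\prec\cdots\prec h .
\]
With $s(u)=\chi(u>h)$, any two distinct colors satisfy
\begin{equation}\label{eq:rotate}
\chi(u\succ v)=\chi(u>v)-s(u)+s(v).
\end{equation}
The idea of rotating the colors comes from the $\mathrm{cycle}$ map of \cite{GPS}.

\subsection{Known results}

\begin{thm}[\cite{SW16}, Theorem 4.5]\label{thm:SW}
The CQF of a natural unit interval graph is symmetric.
\end{thm}

\begin{thm}[\cite{GPS}, Section 4]\label{thm:path}
If $G$ is connected and its CQF is symmetric, then $G$ has a directed Hamiltonian path. That is, $i\sim i+1$ for all $1\le i<n$.
\end{thm}

For a set $S$ of vertices, let $K_S$ be the constant term in $q$ of $\Xb_{G[S]}$. It enumerates the strict $P$-partitions of the poset generated by the edges of $G[S]$. By \cite[Section 7.19]{EC2}, it is a sum of fundamental quasisymmetric functions, one for each linear extension. The increasing order contributes the fundamental function $e_{|S|}$, and no other extension does.

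Call $S$ \textbf{linear} if its consecutive elements are adjacent. This is exactly the condition for the linear extension to be unique. In the fundamental basis we therefore have:
\begin{equation}\label{eq:K}
\text{the coefficient of $e_{|S|}$ in $K_S$ is $1$, and $K_S=e_{|S|}$ if and only if $S$ is linear.}
\end{equation}

\section{$e$-Positivity of mixed mountain graphs}\label{sec:epos}

Let $H$ be a mountain chain on $[1,n]$. We first count its colorings by the color of the last vertex. We then rotate the colors to recover how the colors of the two ends compare. In this section $a,b,u$ denote colors.

\subsection{Mountain chains}

Define
\[
E(z)=\prod_u(1+zx_u),\qquad \varphi_b(z)=\prod_{u<b}(1+zx_u)\prod_{u>b}(1+qzx_u)=\sum_{l\ge0}\varphi_{b,l}z^l .
\]

\begin{lem}\label{lem:chain}
The colorings of $H$ with $\kappa(n)=b$ have total weight $x_b\sum_{j\ge1}c_j\,\varphi_{b,j-1}$.
\end{lem}

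\begin{proof}
Consider one mountain with $m$ upper vertices, whose ends have colors $a$ and $b$. Its upper vertices receive $m$ distinct colors other than $a$ and $b$. Summing over the arrangements of a given set of colors, the edges among the upper vertices contribute $[m]_q!$. An upper vertex of color $u$ forms $\chi(u<a)+\chi(u>b)$ descents with the ends. So the edges and upper vertices of the mountain contribute
\begin{equation}\label{eq:T}
T_{ab}=[m]_q!\;\theta_{ab}\;[w^m]M_{ab}(w),\qquad M_{ab}(w)=\prod_{u\ne a,b}\bigl(1+q^{\chi(u<a)+\chi(u>b)}wx_u\bigr).
\end{equation}
Here $\theta_{ab}=1$ for a bottomless mountain. For a clique, $\theta_{ab}$ is $1$, $0$ or $q$ according as $a<b$, $a=b$ or $a>b$.

A single vertex of color $b$ has weight $x_b\varphi_{b,0}$. By induction on the number of mountains, it suffices to prove
\begin{equation}\label{eq:step}
\sum_a x_a\varphi_{a,i-1}T_{ab}=\sum_{j\ge1}t_m(i,j)\,\varphi_{b,j-1}\qquad(i\ge1).
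\end{equation}

Let $S_<$, $S_=$ and $S_>$ be the sums of $x_a\varphi_a(z)M_{ab}(w)$ over $a<b$, $a=b$ and $a>b$. Put $\Psi=\varphi_b(z)E(qw)/(1+qwx_b)$, so that $S_==x_b\Psi$. We have
\begin{align*}
(1+zx)(1+qwx)-(1+qzx)(1+wx)&=(1-q)(z-w)\,x,\\
(1+zx)(1+q^2wx)-(1+qzx)(1+qwx)&=(1-q)(z-qw)\,x.
\end{align*}
In the summand of $S_<$, the two products on the first line are the factors for $u<a$ and for $a<u<b$. In the summand of $S_>$, the two products on the second line are the factors for $b<u<a$ and for $u>a$. Both sums therefore telescope:
\[
S_<=\frac{(1+qzx_b)\Psi-E(qz)\varphi_b(w)}{(1-q)(z-w)},\qquad
S_>=\frac{E(z)\varphi_b(qw)-(1+zx_b)\Psi}{(1-q)(z-qw)}.
\]
Let $\epsilon=d-m$. We need $S_<+S_=+S_>$ when $\epsilon=0$, and $S_<+qS_>$ when $\epsilon=1$. Collecting the multiples of $\Psi$ gives, in both cases,
\[
\sum_a x_a\varphi_a(z)\theta_{ab}M_{ab}(w)
=\frac{z^\epsilon w^{1-\epsilon}\varphi_b(z)E(qw)}{(z-w)(z-qw)}
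-\frac{E(qz)\varphi_b(w)}{(1-q)(z-w)}
+\frac{q^\epsilon E(z)\varphi_b(qw)}{(1-q)(z-qw)}.
\]
Expand the right side in powers of $w$, using
\[
\frac{z^\epsilon w^{1-\epsilon}}{(z-w)(z-qw)}=z^{-1}\sum_{r\ge0}[r+\epsilon]_q\,(w/z)^r .
\]
The coefficient of $z^{i-1}w^m$ is a combination of the products $e_k\varphi_{b,l}$ with $k+l=i+m$. The three terms contribute to such a product the multipliers
\[
\chi(k\le m)\,q^k[d-k]_q,\qquad -\chi(l\le m)\frac{q^k}{1-q},\qquad \chi(l\le m)\frac{q^d}{1-q}.
\]
Their sum is
\[
\bigl(\chi(k\le m)-\chi(l\le m)\bigr)\frac{q^k-q^d}{1-q}.
\]
This equals $q^k[d-k]_q$ if $k\le m<l$, equals $q^d[k-d]_q$ if $l\le m<k$, and vanishes otherwise. Setting $j=l+1$ gives \eqref{eq:step}.
\end{proof}

\begin{remark}
Since $\sum_bx_b\varphi_{b,j-1}=[j]_qe_j$, the lemma gives $\Xb_H=\sum_j[j]_qc_je_j$. This is Tom's expansion \cite{Tom} for these chains. Transfer matrices of this kind are used at $q=1$ in \cite{TV,Vailaya}.
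\end{remark}

\subsection{Adding the bottom edge}

Let $X^<$, $X^=$ and $X^>$ be the total weights of the colorings of $H$ with $\kappa(1)<\kappa(n)$, $\kappa(1)=\kappa(n)$ and $\kappa(1)>\kappa(n)$. For paths, this decomposition is studied in \cite{EW20}.

\begin{prop}\label{prop:halves}
We have
\[
X^<=\sum_{j\ge2}\frac{c_j}{[d]_q}\,e_j\sum_{r=0}^{j-2}(r+1)q^r,\qquad
X^>=q^d\sum_{j\ge2}\frac{c_j}{[d]_q}\,e_j\sum_{r=0}^{j-2}(j-1-r)q^r .
\]
\end{prop}

\begin{proof}
Let $Z_{ab}$ be the total weight of the colorings of $H$ with $\kappa(1)=a$ and $\kappa(n)=b$. Let $Z^\prec_{ab}$ be the same sum with descents counted in the rotated order at $h$.

Consider a mountain whose ends have colors $a'$ and $b'$. Its edges that meet an end form exactly $d$ directed paths between the ends: one through each upper vertex, and the direct edge if it is present. By \eqref{eq:rotate}, rotation changes the number of descents on each path by $s(b')-s(a')$. The factor $[m]_q!$ in \eqref{eq:T} does not depend on the order of the colors. Multiplying along the chain gives
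\begin{equation}\label{eq:Z}
Z^\prec_{ab}=q^{d(s(b)-s(a))}Z_{ab}.
\end{equation}

Lemma \ref{lem:chain} applies to the rotated order with the same $c_j$, because the $c_j$ are symmetric. Write $\hat x_b$ for the list of variables other than $x_b$. For $h=b$ the color $b$ becomes the largest, and for $h=b-1$ it becomes the smallest. Thus \eqref{eq:Z} gives
\[
\sum_aq^{-d\chi(a>b)}Z_{ab}=x_b\sum_jc_j\,e_{j-1}(\hat x_b),\qquad
\sum_aq^{d\chi(a<b)}Z_{ab}=x_b\sum_jc_j\,q^{j-1}e_{j-1}(\hat x_b).
\]
Now sum Lemma \ref{lem:chain} and these two identities over $b$. Since $\sum_bx_be_{j-1}(\hat x_b)=je_j$, we obtain
\begin{align*}
X^<+X^=+X^>&=\sum_j[j]_q\,c_je_j,\\
X^<+X^=+q^{-d}X^>&=\sum_jj\,c_je_j,\\
q^dX^<+X^=+X^>&=\sum_jjq^{j-1}c_je_j .
\end{align*}
Subtracting the third equation from the first determines $X^<$, and subtracting the second from the first determines $X^>$. The stated forms follow from
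\[
[j]_q-jq^{j-1}=(1-q)\sum_{r=0}^{j-2}(r+1)q^r,\qquad j-[j]_q=(1-q)\sum_{r=0}^{j-2}(j-1-r)q^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epos}]
The bottom edge forbids $\kappa(1)=\kappa(n)$, and is a descent when $\kappa(1)>\kappa(n)$. Hence $\Xb_G=X^<+qX^>$. By Proposition \ref{prop:halves} this is the stated expression. It is symmetric, so it also equals $X_G$.

Every $t_m(i,j)$ is $e$-positive, so it remains to divide the first factor in \eqref{eq:cj} by $[d]_q$. If $m_1=d$, then $[d]_q$ is a factor of $[m_1]_q!$. If $m_1=d-1$, then $k+(j_1-1)=d$, so a nonzero term needs $k=0$ or $k=d$. The factor $[\,|k-d|\,]_q$ is then $[d]_q$ or $0$.
\end{proof}

\begin{remark}
Reversing the bottom edge produces a circular indifference digraph, whose CQF is $qX^<+X^>$. Proposition \ref{prop:halves} therefore also proves, for this family, the $e$-positivity conjectured by Ellzey \cite{Ellzey} and by Alexandersson and Panova \cite{AP18}.
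\end{remark}

\section{A converse to the mountain theorem}\label{sec:converse}

Call an edge $ab$ \textbf{defective} if $[a,b]$ is not a clique. Two edges $ab$ and $a'b'$ \textbf{overlap} if $\max(a,a')<\min(b,b')$. An edge $uw$ \textbf{jumps over} $v$ if $u<v<w$. In Theorem \ref{thm:converse} only the added edges can be defective, so no two defective edges overlap.

\subsection{Two identities forced by symmetry}

Let $W$ be a set of vertices, and let $S\sqcup T$ be a partition of its complement. Put
\[
\cost(S,T)=\langle W,S\rangle+\langle T,W\rangle+\langle T,S\rangle ,
\]
the number of edges that run backwards when the three sets are listed in the order $S,W,T$. For two sets of variables $y$ and $z$, define
\[
F_W=F^G_W=\sum_{S\sqcup T}q^{\cost(S,T)}\,\Xb_{G[S]}(y)\,\Xb_{G[T]}(z).
\]

A set $\{a<l<b\}$ is an \textbf{out-fork} if its edges are exactly $al$ and $ab$. It is an \textbf{in-fork} if its edges are exactly $ab$ and $lb$. Forks are the obstructions to the two-color involution of \cite{SW16,Ellzey}; the next lemma measures their effect. A \textbf{claw} is an induced $K_{1,3}$.

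\begin{lem}\label{lem:identities}
Suppose that $\Xb_G$ is symmetric. Let $\mathcal O$ and $\mathcal I$ be the sets of out-forks and in-forks. Let $\mathcal O^+$ and $\mathcal I^+$ consist of the $4$-sets that induce such a fork together with an isolated vertex. For a claw $W$, let $i(W)$ be the number of its edges that enter its center. Then
\begin{gather}
\sum_{W\in\mathcal O}F_W-\sum_{W\in\mathcal I}F_W=0,\label{eq:forks}\\
(1-q^2)\Bigl(\sum_{W\in\mathcal O^+}F_W-\sum_{W\in\mathcal I^+}F_W\Bigr)+\sum_{W\text{ claw}}\bigl(q^{i(W)}-q^{3-i(W)}\bigr)F_W=0.\label{eq:claws}
\end{gather}
\end{lem}

\begin{proof}
List the variables in the order $y,s,t,z$, where $s$ and $t$ are single variables. The coefficients of $st^k$ and $s^kt$ in $\Xb_G$ agree. Therefore
\[
\sum_{(v,I)}\bigl(q^{\langle I,v\rangle}-q^{\langle v,I\rangle}\bigr)F_{I\cup\{v\}}=0,
\]
where $I$ runs over the independent $k$-sets and $v\notin I$. A term vanishes if $\langle I,v\rangle=\langle v,I\rangle$. If $I\cup\{v\}$ spans exactly one edge, then either endpoint can play the role of $v$, and the two terms cancel. For $k=2$ the remaining terms are $1-q^2$ times \eqref{eq:forks}. For $k=3$ they are \eqref{eq:claws}.
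\end{proof}

The edge joining the extreme vertices of a fork is defective. So \eqref{eq:forks} reads
\begin{equation}\label{eq:Delta}
\sum_{ab\text{ defective}}\Delta_{ab}=0,\qquad\text{where}\quad
\Delta_{ab}=\sum_{\substack{l\in(a,b)\\ l\sim a,\ l\not\sim b}}F_{\{a,l,b\}}-\sum_{\substack{l\in(a,b)\\ l\not\sim a,\ l\sim b}}F_{\{a,l,b\}} .
\end{equation}

From now on $G$ contains the path $1,2,\ldots,n$, as Theorem \ref{thm:path} allows. If $a=\min W$ and $b=\max W$, then
\begin{equation}\label{eq:outside}
\text{no edge with an endpoint outside $[a,b]$ counts in $\cost(S,T)$}\iff[1,a)\subseteq S\text{ and }(b,n]\subseteq T.
\end{equation}
Indeed, if a vertex of $[1,a)$ lies in $T$, then the path from it to $a$ contains a counted edge, and similarly on the right. The converse is immediate.

Reversing both the vertex labels and the order of the colors preserves descents. It exchanges out-forks with in-forks and $y$ with $z$. We refer to this as \textbf{mirror symmetry}.

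\subsection{Minimum cuts}

Let $H$ be a connected natural unit interval graph on $[a,b]$, with $a<b$. A \textbf{cut} is a partition $(A,B)$ of $[a,b]$ with $a\in A$ and $b\in B$. Its \textbf{size} is $\langle A,B\rangle$; edges from $B$ to $A$ are not counted. Let $d\ge1$ be the minimum size of a cut.

\begin{lem}\label{lem:linear}
In a minimum cut, both $A$ and $B$ are linear.
\end{lem}

\begin{proof}
Suppose that $u<v$ are consecutive in $A$ and not adjacent. Then no edge joins $[a,u]$ to $[v,b]$. Hence moving $A\cap[v,b]$ into $B$ creates no new cut edge. It removes at least one, since the path from $v$ to $b$ contained a cut edge. This contradicts minimality. The statement for $B$ follows by mirror symmetry.
\end{proof}

\begin{lem}\label{lem:structure}
Suppose that for every $k\in[1,b-a]$ there is a minimum cut with $|B|=k$. Then $H$ is a mountain chain with parameter $d$. Moreover, if a minimum cut has $B=\{v,b\}$, then $v-1$ is the only smaller neighbor of $v$, and $H[v-1,b]$ is a mountain.
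\end{lem}

\begin{proof}
We induct on $b-a$. If $b=a+1$, then $H$ is an edge and $d=1$. Otherwise, the cut with $B=\{b\}$ shows that $b$ has indegree $d$. Take a minimum cut with $B=\{v,b\}$. By Lemma \ref{lem:linear} we have $v\sim b$, so $[v,b]$ is a clique and the cut has size $\operatorname{indeg}(v)+d-1$. Thus $c=v-1$ is the only smaller neighbor of $v$, and no edge jumps over $c$.

If $c\sim b$, then $[c,b]$ is a clique and $b-c=d$. If $c\not\sim b$, then $b-v=d$. In that case the cut with $B=[v,b]$ shows that $c$ has outdegree at least $d$, so $c$ is adjacent to all of $[v,b-1]$. Either way $H[c,b]$ is a mountain with parameter $d$, and we are done if $c=a$.

Suppose that $c>a$, and let $H'=H[a,c]$. A cut of $H'$ extends to a cut of $H$ of the same size, by adding $(c,b]$ to $B$. So all cuts of $H'$ have size at least $d$.

Now take a minimum cut of $H$ with $|B|=k>b-c$. The linear set $B$ contains $b$ and a vertex that is at most $c$. As no edge jumps over $c$, it contains $c$. The induced cut of $H'$ already has size at least $d$, so no cut edge lies in $[c,b]$. This forces $[c,b]\subseteq B$. We obtain a cut of $H'$ of size $d$ whose second part has $k-(b-c)$ elements. This number takes every value in $[1,c-a]$, so the induction hypothesis applies to $H'$.
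\end{proof}

\subsection{The lowest term of a defective edge}

In this subsection and the next, assume that no two defective edges of $G$ overlap. Fix a defective edge $ab$, and note that $b-a\ge3$. Every other edge inside $[a,b]$ overlaps $ab$, so it is not defective. Hence $H=G[a,b]-ab$ is a connected natural unit interval graph. Let $d=d_{ab}$ be the minimum size of its cuts. For a cut $(A,B)$, write $a'=\min(A\setminus\{a\})$ and $b'=\max(B\setminus\{b\})$ when these exist.

\begin{lem}\label{lem:lowest}
We have $\Delta_{ab}=q^d\Lambda_{ab}+O(q^{d+1})$, where
\[
\Lambda_{ab}=\sum_{|A|\ge2}K_{[1,a)\cup B\setminus\{b\}}(y)\,K_{(b,n]\cup A\setminus\{a,a'\}}(z)
-\sum_{|B|\ge2}K_{[1,a)\cup B\setminus\{b,b'\}}(y)\,K_{(b,n]\cup A\setminus\{a\}}(z)
\]
and both sums run over minimum cuts. Every term of $\Lambda_{ab}$ has $y$-degree in $[a-1,b-3]$.
\end{lem}

\begin{proof}
Add and subtract $qF_{\{a,l,b\}}$ for each common neighbor $l\in(a,b)$ of $a$ and $b$. This gives
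\[
\Delta_{ab}=\sum_{l\sim a}q^{\chi(l\sim b)}F_{\{a,l,b\}}-\sum_{l\sim b}q^{\chi(l\sim a)}F_{\{a,l,b\}},\qquad l\in(a,b).
\]
Consider a term $(l,S,T)$ of the first sum. Put $B=\{b\}\cup(S\cap[a,b])$ and $A=[a,b]\setminus B$. Every edge of $H$ from $A$ to $B$, other than $lb$, counts in $\cost(S,T)$. The only other counted edges have an endpoint outside $[a,b]$ or run from $A\setminus\{a\}$ to $l$.

Hence $\cost(S,T)+\chi(l\sim b)\ge d$. By \eqref{eq:outside}, equality holds if and only if the cut is minimum, $[1,a)\subseteq S$, $(b,n]\subseteq T$, and no edge runs from $A\setminus\{a\}$ to $l$. By Lemma \ref{lem:linear}, the last condition says that $l=a'$, and $a'$ is always adjacent to $a$. This yields the first sum in $\Lambda_{ab}$. The second follows by mirror symmetry.

The $y$-degrees in the two sums are $a-2+|B|$ with $1\le|B|\le b-a-1$, and $a-3+|B|$ with $2\le|B|\le b-a$.
\end{proof}

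Call the defective edge $ab$ \textbf{sealed} if $G[a,b]$ is a mixed mountain graph and no edge of $G$ jumps over $a$ or $b$.

\begin{lem}\label{lem:sealed}
If $\Lambda_{ab}=0$, then $ab$ is sealed.
\end{lem}

\begin{proof}
Let $n_k$ be the number of minimum cuts with $|B|=k$. Expand $\Lambda_{ab}$ in the fundamental bases of $y$ and $z$. By \eqref{eq:K}, for $1\le k\le b-a-1$ the coefficient of $e_{a-2+k}(y)\,e_{n-1-a-k}(z)$ is $n_k-n_{k+1}$. So all the $n_k$ are equal. They are not all zero and $n_1\le1$, so they all equal $1$.

By Lemma \ref{lem:structure}, $H$ is a mountain chain. It is not a single mountain, since adding $ab$ would then make $[a,b]$ a clique. Thus $G[a,b]$ is a mixed mountain graph.

Suppose that some edge jumps over $a$. It overlaps $ab$, so it is not defective, and therefore $a-1\sim a+1$. Let $B_k$ be the second part of the minimum cut with $|B_k|=k$, and put $Y_k=[1,a)\cup B_k\setminus\{b\}$. In $y$-degree $a-2+k$, each sum in $\Lambda_{ab}$ has exactly one term. Taking the coefficient of $e_{n-1-a-k}(z)$ gives
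\[
K_{Y_k}=K_{Y_{k+1}\setminus\{\max Y_{k+1}\}}\qquad(1\le k\le b-a-1).
\]
By \eqref{eq:K}, if $Y_{k+1}$ is linear then so is $Y_k$. The set $Y_{b-a}=[1,a)\cup(a,b)$ is linear, because $a-1\sim a+1$. Hence $Y_2=[1,a)\cup\{v\}$ is linear, where $B_2=\{v,b\}$.

So $a-1\sim v$. This edge overlaps $ab$ and is not defective, so $a\sim v$. Lemma \ref{lem:structure} now gives $v-1=a$ and shows that $H$ is a single mountain, a contradiction. By mirror symmetry, no edge jumps over $b$ either.
\end{proof}

Suppose that $ab$ is sealed, and write $M=G[a,b]$. Every path between two of the sets $[1,a)$, $(a,b)$, $(b,n]$ passes through $a$ or $b$. Therefore
\begin{equation}\label{eq:factor}
F^G_W=F^{G[1,a]}_{W\cap[1,a]}\cdot F^M_{W\cap[a,b]}\cdot F^{G[b,n]}_{W\cap[b,n]}\qquad\text{whenever }a,b\in W.
\end{equation}
The only defective edge of $M$ is $ab$, and $\Xb_M$ is symmetric by Theorem \ref{thm:epos}. So \eqref{eq:forks} for $M$ lets us define
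\begin{equation}\label{eq:D}
D_{ab}=\sum_{W\text{ out-fork of }M}F^M_W=\sum_{W\text{ in-fork of }M}F^M_W .
\end{equation}
Here $D_{ab}\ne0$, because $\{a,a+1,b\}$ is an out-fork: the vertex $a+1$ of a chain with at least two mountains is adjacent to $b$ only if $[a,b]$ is a triangle. By \eqref{eq:factor} and \eqref{eq:D}, a sealed edge has $\Delta_{ab}=0$.

\begin{prop}\label{prop:allsealed}
If $\Xb_G$ is symmetric, then every defective edge is sealed.
\end{prop}

\begin{proof}
Otherwise, let $d$ be the least value of $d_{ab}$ over the unsealed defective edges. The coefficient of $q^d$ in \eqref{eq:Delta} is the sum of $\Lambda_{ab}$ over the unsealed edges with $d_{ab}=d$. Each of these is nonzero, by Lemma \ref{lem:sealed}. Their $y$-degrees lie in the intervals $[a-1,b-3]$, which are disjoint for non-overlapping edges. So the sum is nonzero, a contradiction.
\end{proof}

\subsection{Claws}

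The identity \eqref{eq:forks} cannot detect sealed edges, so we turn to \eqref{eq:claws}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
One direction is given by Theorems \ref{thm:SW} and \ref{thm:epos}. For the other, suppose that $\Xb_G$ is symmetric. By Theorem \ref{thm:path} and Proposition \ref{prop:allsealed}, every defective edge is sealed. We show that every defective edge equals $1n$, which proves the theorem.

We first list the claws. The larger neighbors of a vertex that are joined to it by nondefective edges form a clique, and at most one of its outgoing edges is defective. So no vertex has three pairwise nonadjacent larger neighbors, and likewise for smaller neighbors. Hence a claw is either an out-fork $\{a,l,b\}$ together with a neighbor $w<a$ of $a$, or an in-fork $\{a,l,b\}$ together with a neighbor $w>b$ of $b$. Every such set is a claw, because $ab$ is sealed. The same description shows that a mixed mountain graph has no claws.

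Next we show that the terms of \eqref{eq:claws} indexed by $\mathcal O^+$ and $\mathcal I^+$ cancel. Fix the defective edge $ab$ of the fork, and let $u$ be the isolated vertex. If $u\notin[a,b]$, then the only condition on $u$ is that it is adjacent to neither $a$ nor $b$. For each such $u$, the terms cancel by \eqref{eq:factor} and \eqref{eq:D}. The terms with $u\in(a,b)$ cancel by \eqref{eq:factor} and the identity \eqref{eq:claws} for the claw-free graph $G[a,b]$.

Dividing what remains of \eqref{eq:claws} by $q-q^2$, we obtain
\begin{equation}\label{eq:final}
\sum_{ab\text{ defective}}D_{ab}\,\bigl(L'_aR_b-L_aR'_b\bigr)=0,
\end{equation}
where
\[
L_a=F^{G[1,a]}_{\{a\}},\qquad L_a'=\sum_{w<a,\ w\sim a}F^{G[1,a]}_{\{w,a\}},\qquad
R_b=F^{G[b,n]}_{\{b\}},\qquad R_b'=\sum_{w>b,\ w\sim b}F^{G[b,n]}_{\{b,w\}} .
\]
By \eqref{eq:outside}, the constant term of $L_a$ in $q$ is $e_{a-1}(y)$. In $L'_a$ only $w=a-1$ has a constant term, since for $w<a-1$ the path from $w$ to $a$ always contains a counted edge. With $e_{-1}=0$, and by mirror symmetry for $R_b$ and $R_b'$, we get
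\[
L'_aR_b-L_aR'_b=e_{a-2}(y)\,e_{n-b}(z)-e_{a-1}(y)\,e_{n-b-1}(z)+O(q).
\]
This constant term is nonzero unless $a=1$ and $b=n$.

The terms of $D_{ab}\neq0$ have $y$-degree in $[0,b-a-2]$. So if $ab\ne1n$, the summand for $ab$ in \eqref{eq:final} is nonzero, and its lowest coefficient in $q$ has all of its $y$-degrees in $[a-2,b-3]$. These intervals are disjoint for non-overlapping edges, so the lowest terms of \eqref{eq:final} cannot cancel. Hence no defective edge other than $1n$ exists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:oneedge}]
The case of an added edge is Theorem \ref{thm:converse}. Let $G=U-uv$ be connected with symmetric CQF, where $U$ is a natural unit interval graph. We show that $G$ is also a natural unit interval graph. By Theorem \ref{thm:path}, $v\ge u+2$.

The two nonadjacent vertices of any fork of $G$ are adjacent in $U$, so they are $u$ and $v$. Consider an out-fork $W=\{c,u,v\}$. Then $[c,v]$ is a clique of $U$, so $\{u-1,u,v\}$ is also an out-fork. Each vertex of $[c,v]\setminus W$ has an edge to or from $W$ that counts in $\cost(S,T)$, and each vertex of $S\cap(u,v)$ has two. Hence the cost is at least $v-u-1$. Equality holds exactly when $c=u-1$ and $S=[1,u-1)$.

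Thus, if out-forks exist, their sum in \eqref{eq:forks} has lowest term of order $q^{v-u-1}$ and $y$-degree $u-2$. By mirror symmetry, if in-forks exist, their sum has lowest term of the same order and $y$-degree $v-2$. These cannot cancel, so $G$ has no forks. Finally, a defective edge $ab$ of $G$ would satisfy $a\le u<v\le b$ and $ab\ne uv$. It would make $\{u-1,u,v\}$ or $\{u,v,v+1\}$ a fork.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blocks}]
Suppose that the CQF is symmetric. By Theorem \ref{thm:path}, for each edge $ab$ the interval $[a,b]$ lies in the block containing $ab$. If $ab$ is defective, this block is not complete, so it is the cycle $a,a+1,\ldots,b$. Distinct blocks share at most one vertex, so no two defective edges overlap. The nondefective edges form a natural unit interval graph, and Theorem \ref{thm:converse} applies. A mixed mountain graph has only one block, which gives the stated list. The converse follows from Theorems \ref{thm:SW} and \ref{thm:epos}.
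\end{proof}

\begin{remark}\label{rem:open}
By Theorem \ref{thm:converse}, any further connected graph with a symmetric CQF has two overlapping defective edges. Lemma \ref{lem:identities} still holds for such graphs, but the lowest terms of different edges can now cancel. For instance, let $G$ be $K_5$ with the edges $13$ and $35$ removed. Its only forks are $\{2,3,5\}$ and $\{1,3,4\}$, and both have lowest term $q\,e_1(y)e_1(z)$. The failure of \eqref{eq:forks} appears only at order $q^2$. We have not been able to control such cancellations in general.
\end{remark}

\section{Directed graphs}\label{sec:digraph}

For a directed graph $D$, the CQF is defined by the same formula, with ascents taken along the directed edges \cite{Ellzey}.

\begin{proof}[Proof of Theorem \ref{thm:digraph}]
By \eqref{eq:rotate}, passing to a rotated order changes the number of descents of a coloring $\kappa$ by
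\[
\sum_{w}s(\kappa(w))\bigl(\operatorname{indeg}(w)-\operatorname{outdeg}(w)\bigr)=0 .
\]
So we may weigh the colorings with $\kappa(v)=b$ in the rotated order in which $b$ is largest. Let $V$ be the vertex set, and let $I$ be the color class of $v$. Then
\[
\Xb_D=\sum_{I\ni v}q^{\langle I,V\setminus I\rangle}\sum_b x_b^{|I|}\,\Xb_{D-I}(x_{b+1},\ldots,x_N,x_1,\ldots,x_{b-1}),
\]
where $I$ runs over the independent sets containing $v$. Each $D-I$ is an induced subgraph of $D-v$, so it is a natural unit interval graph. By Theorem \ref{thm:SW}, $\Xb_{D-I}$ is symmetric. Hence each inner sum is symmetric, and so is $\Xb_D$.

Now let $D$ consist of three directed $4$-cycles sharing the vertex $v$. Then $D-v$ is a disjoint union of directed paths, so $X_D$ is symmetric. The underlying graph is connected and bipartite, with parts of sizes $6$ and $4$. Thus $X_D(x;1)$ contains the monomial $x_1^6x_2^4$ but not $x_1^5x_2^5$. Every Schur function that contains the first monomial also contains the second, as in Stanley's dominance criterion \cite{Stanley98}. So $X_D$ is not Schur positive.
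\end{proof}

In particular, a positive answer to the first part of Question \ref{q:main} would have to use the fact that labeled graphs are acyclic.

\end{document}
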